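\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\Sigma}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Group completion for summable labels\\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a closed connected $n$-manifold, $n\ge2$, and let $A$ be a framed $n$-monoid. Salvatore proved that the scanning map from the configuration space $C(M;A)$ to the section space $\Gamma(M;B_nA)$ is a weak equivalence if $\pi_0A$ is a group. We treat arbitrary $A$. On homology with coefficients in $\Z/p^e$, in degrees less than $(n-1)p^r$, we construct operators that add $p^{e+r-1}$ particles with a given label, and we show that scanning is the localization at these operators. This range is the best possible, and the localization theorem is false in characteristic zero.
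\end{abstract}

\section*{Introduction}

Salvatore \cite{Salvatore} introduced the space $C(M;A)$ of configurations in an $n$-manifold $M$ with summable labels in a framed $n$-monoid $A$. For $M$ closed, his Theorem 6.6 says that the scanning map
$$s:C(M;A)\to\Gamma(M;B_nA)$$
is a weak equivalence provided that $\pi_0A$ is a group. This result is now called nonabelian Poincar\'e duality \cite{Lurie,AF}. When $M$ is open, Miller \cite{Miller} removed the hypothesis on $A$: the map $s$ becomes a homology equivalence after inverting McDuff's stabilization maps \cite{McDuff}, which bring in a particle from infinity. For $M=\R^n$ this is the group completion theorem \cite{MS}.

A closed manifold has no such stabilization maps. Kupers and Miller \cite{KM1} showed that $s$ is still a homology equivalence in a range, if $M$ is parallelized, $\pi_0A=\N^d$ and $A$ has homological stability. For ordinary configuration spaces on closed manifolds, the homology mod $p$ is eventually periodic \cite{Nagpal,CP,KM2}, and Himes \cite{Himes} constructed stabilization maps on chains. Periodicity is also known for spaces of submanifolds \cite{Gues}, and for maps from a surface to a projective space \cite{KS}.

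We prove a group completion theorem on closed manifolds with no hypothesis on $A$, and we find the exact range of degrees in which the required operators exist. Throughout, $n\ge2$, $M$ is a closed connected smooth $n$-manifold, $A$ is a framed $n$-monoid, and $R\neq0$ is a commutative ring. For $N\ge1$ put
$$q(N,R)=\min\Big\{j\ge1 \;\Big|\; \binom Nj\ne0\text{ in }R\Big\}.$$
For example $q(p^{e+r-1},\Z/p^e)=p^r$. The function $q(-,R)$ is unbounded exactly when $R$ has positive characteristic.

The first section describes the chains on $C(M;A)$ by cutting $M$ along the boundary of a disc $D$. The second section constructs a cycle in the operad of little $2$-discs. In the third section this cycle is used to add particles. Let $\iota:M-D\to M$ be the inclusion, and let $\sigma_a$ be the stabilization map of $C(M-D;A)$ with label $a\in\pi_0A$.

\medskip
{\bf Theorem 3.3.} {\em For $i<(n-1)\,q(N,R)$ there are commuting operators $T_a$ on $H_i(C(M;A);R)$, natural in $(A,a)$, such that $T_a\iota_*=\iota_*\sigma_a^N$.}
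\medskip

The fourth section shows that not a single degree can be added to this range, whatever $n$, $N$ and $R$ are.

\medskip
{\bf Theorem 4.3.} {\em For $i=(n-1)\,q(N,R)$ and $M=S^n$ there are $A$ and $a$ such that no operator $T$ on $H_i(C(M;A);R)$ satisfies $T\iota_*=\iota_*\sigma_a^N$.}
\medskip

The fifth section contains the main result.

\medskip
{\bf Theorem 5.2.} {\em For $i<(n-1)\,q(N,R)$ the scanning map induces an isomorphism}
$$H_i(C(M;A);R)\,[\,T_a^{-1}\mid a\in\pi_0A\,]\;\cong\;H_i(\Gamma(M;B_nA);R).$$

So in positive characteristic every degree is covered by a suitable $N$. In characteristic zero scanning need not be a localization at any operators (Proposition \ref{zero}). We also obtain periodicity for the components of mapping spaces (Corollary \ref{period}), and an integral theorem for monoids of finite type (Theorem \ref{integral}).

Some ideas come from earlier work. Himes \cite{Himes} views stabilization maps as maps of modules over the configurations in a spherical shell. Randal-Williams \cite{RW} studies closed manifolds by puncturing them, and cubes of punctured manifolds are basic in \cite{Weiss}. The Euler class in Section 2 goes back to Fuks and Vassiliev \cite{Fuks,Vassiliev}, and our use of it is modelled on Kudo's transgression theorem.

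\section{Modules over the spherical shell}

We take $C(W;A)$ in its homotopy invariant form, also called topological chiral or factorization homology. A partial monoid is replaced by its completion. Thus $A$ is a symmetric monoidal functor from disjoint unions of $n$-discs to spaces, and $C(-;A)$ is its homotopy left Kan extension to $n$-manifolds and spaces of embeddings. We write $\pi$ for the abelian monoid $\pi_0A$. We use the following facts; for the first three see \cite[\S5.5]{Lurie} and \cite[\S3, \S5]{AF}.

\begin{enumerate}
\item The space $C(W;A)$ is symmetric monoidal in $W$, and preserves geometric realizations in $A$.
\item (Excision.) If $W$ is glued from $W'$ and $W''$ along a collar $W_0\times\R$, then $C(W;A)$ is the two-sided bar construction of $C(W';A)$ and $C(W'';A)$ over $C(W_0\times\R;A)$.
\item If $A$ is free on a space $Y$, then $C(W;A)$ is the space of finite subsets of $W$ with a frame and a label in $Y$ at each point. If $A$ is a discrete abelian monoid, then $C(W;A)\simeq W\ot A$. Here, for a simplicial set $X$, the $d$-simplices of $X\ot A$ are the finitely supported functions $X_d\to A$.
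\item The group completion $A^+=\Omega^nB_nA$ is a framed $n$-monoid, and $s$ factors as $C(M;A)\to C(M;A^+)\simeq\Gamma(M;B_nA)$ \cite[6.3, 6.6]{Salvatore}, \cite[5.5.6.6]{Lurie}. Moreover $H_*(A^+;R)=H_*(A;R)[\pi^{-1}]$ \cite{MS}.
\end{enumerate}

Complexes and modules are regarded as objects of derived $\infty$-categories, and their tensor products are derived. A complex is {\em $k$-connective} if its homology vanishes in degrees less than $k$.

\begin{defi}
Let $\F(W)=C_*(C(W;A);R)$. Fix a parametrized closed disc $D\subset M$, and put
$$B=\F(\R^n),\qquad U=\F(S^{n-1}\times\R),\qquad P=\F(M-D).$$
The same objects for $A^+$ are denoted by $\F^+$, $B^+$, $U^+$, $P^+$.
\end{defi}

Stacking shells makes $U$ an associative algebra. It acts on $P$ on the right. For $S\subset\R^n$ finite it acts on $\F(\R^n-S)$ on the left, through the end at infinity. By excision
$$\F(M)\simeq P\ot_UB,$$
and $\iota_*$ is obtained by tensoring $P$ with the $U$-linear map $U\to B$ that sends $1$ to $1$.

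\begin{lem}\label{cube}
Let $S$ be a set of $k$ points in an $n$-manifold $W$. The cube $J\mapsto\F(W-J)$, $J\subseteq S$, has $nk$-connective total cofibre, and hence $(n-1)k$-connective total fibre.
\end{lem}

\begin{proof}
The monoid $A$ is a geometric realization of free ones, and colimits preserve connectivity. So we may assume that $A$ is free. Then $C(W;A)$ is a bundle over the disjoint union of the manifolds of unordered configurations in $W$. The subspace $C(W-J;A)$ is the intersection of the open sets $C(W-x;A)$, $x\in J$. Hence the total cofibre is the chain complex of $C(W;A)$ relative to $\bigcup_{x\in S}C(W-x;A)$. The complement of this union is the preimage of the set of configurations containing $S$. That set is a closed submanifold of codimension $nk$, and the Thom isomorphism gives the claim. The total fibre of a $k$-cube of complexes is the $k$-fold desuspension of its total cofibre.
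\end{proof}

In particular removing points does not change $H_0\F(W)$. A suitably oriented disc in $S^{n-1}$ gives an algebra map $B\to U$, along which the $U$-module $B$ restricts to the free $B$-module of rank one. It follows that $H_0(U)\cong H_0(B)=R[\pi]$ as rings. We write $a^N$ for the $N$-th power of $a\in\pi$ in this ring. The stabilization map $\sigma_a$ is right multiplication by $a$ on $P$.

\begin{lem}\label{commute}
Let $\nu\ge1$, and let $\tau$ be the truncation that kills homology in degrees $\ge\nu$. The ring of homotopy classes of $U$-linear endomorphisms of $\tau B$ is commutative.
\end{lem}

\begin{proof}
This is the Eckmann--Hilton argument. Take disjoint closed discs $D_1,D_2\subset\R^n$, and for left $U$-modules $X,Y$ set
$$X\boxtimes Y=\F(\R^n-D_1-D_2)\ot_{U\ot U}(X\ot Y).$$
Filling in either disc leaves a shell. So excision gives natural equivalences $X\boxtimes B\simeq X\simeq B\boxtimes X$. Connectivities add under $\boxtimes$. Therefore both $\tau(-\boxtimes\tau B)$ and $\tau(\tau B\boxtimes-)$ are equivalent to the identity functor on modules with homology in degrees $[0,\nu)$. Thus every endomorphism of $\tau(\tau B\boxtimes\tau B)\simeq\tau B$ can be written both as $\tau(f\boxtimes1)$ and as $\tau(1\boxtimes g)$. Maps of these two forms commute.
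\end{proof}

\section{A cycle in the little discs}

Let $V$ be the acyclic complex of abelian groups with a generator $x$ in degree $0$, a generator $y$ in degree $-1$, and $dx=y$. It has an augmentation $\ep:V\to\Z$ with $\ep(x)=1$. Let $Q_N$ be the space of $N$-element subsets of the open unit $2$-disc, and let $\mathcal D_2$ be the operad of little $2$-discs.

\begin{defi}
For a finite set $S$ and $q\ge1$, let $V_q(S)$ be the quotient of $V^{\ot S}$ by the monomials with at least $q$ factors $y$. Put
$$\V_q(N)=C_*(\mathcal D_2(N))\ot_{\s_N}V_q(\{1,\dots,N\})\simeq\hocolim_{S\in Q_N}V_q(S).$$
\end{defi}

This is a complex of free abelian groups, with an augmentation $\ep$ to $\Z$. The sum $\V_q=\bigoplus_N\V_q(N)$ is the quotient of the free $C_*(\mathcal D_2)$-algebra on $V$ by an ideal. So it has a product that is homotopy associative and homotopy commutative, and $\ep$ is multiplicative.

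Let $\rho$ be the vector bundle on $Q_q$ with fibre $\R^S/\R$ at $S$, and let $\Z^\pm$ be its orientation system. We use the following result in the form proved by Blagojevi\'c and Ziegler.

\begin{prop}[\cite{BZ}]\label{euler}
Let $q=p^r$, with $p$ prime and $r\ge1$. The space $Q_q$ is homotopy equivalent to a finite complex of dimension $q-1$. The group $H^{q-1}(Q_q;\Z^\pm)$ is cyclic of order $p$. It is generated by the Euler class of $\rho$, that is, by the obstruction to a nowhere zero section.
\end{prop}

\begin{prop}\label{cycle}
If $\binom Nj=0$ in $R$ for $0<j<q$, then there is a class $\xi\in H_0(\V_q(N)\ot R)$ with $\ep(\xi)=1$.
\end{prop}

\begin{proof}
For $q=1$ take the class of a point. For $q>1$ we have $N=0$ in $R$, so $R$ has positive characteristic. By base change and the Chinese remainder theorem we may assume $R=\Z/p^e$.

Let $p^{r-1}<q\le p^r$. If $p^i$ divides $N$, then $\binom{N-1}{p^i-1}$ is prime to $p$, so $\binom N{p^i}$ has the same $p$-adic valuation as $N/p^i$. Applying this to $i=0,\dots,r-1$ in turn shows that $p^{e+r-1}$ divides $N$. Since $\V_{p^r}$ maps to $\V_q$ compatibly with $\ep$, we may assume $q=p^r$. By taking powers we may assume $N=p^{e-1}q$.

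Suppose first that $e=1$, so that $N=q$. The complex $V^{\ot S}$ consists of the compactly supported cellular cochains of the orthant $[0,\infty)^S$. For $|S|=q$, its quotient $V_q(S)$ consists of those of the boundary of the orthant, and $\ep$ is restriction to the origin. Projection along the diagonal identifies this boundary equivariantly with $\R^S/\R$. So the local system $V_q(S)$ is equivalent to $\Z^\pm$ in degree $1-q$, and $\ep$ is the Euler class of $\rho$. In other words
$$\ep:H_0(\V_q(q)/p)\cong H_{q-1}(Q_q;\Z^\pm/p)\to\Z/p$$
is evaluation of the Euler class. This class is nonzero mod $p$ by Proposition \ref{euler}, so $\ep$ is onto.

Now let $\xi\in H_0(\V_q(p^{e-1}q)/p^e)$ satisfy $\ep(\xi)=1$. The obstruction to lifting a class to $\Z/p^{e+1}$ is the Bockstein $\beta:H_0(\V_q/p^e)\to H_{-1}(\V_q/p)$. It is a derivation, so $\beta(\xi^p)=p\,\xi^{p-1}\beta(\xi)=0$. Hence $\xi^p$ lifts to $H_0(\V_q(p^eq)/p^{e+1})$. The augmentation of the lift is a unit, and we divide by it. This completes an induction on $e$.
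\end{proof}

\section{Adding particles}

Fix $N$. Put $q=q(N,R)$ and $\nu=(n-1)q$, and let $\tau$ kill homology in degrees $\ge\nu$. Fix a class $\xi$ as in Proposition \ref{cycle}.

We regard $S\in Q_N$ as a subset of $\R^2\subseteq\R^n$. Over the space of ordered configurations, the manifolds $\R^n-J$, $J\subseteq S$, form a $\s_N$-equivariant cube of smooth bundles and fibrewise embeddings. These bundles are trivialized outside the unit disc. So the cubes of $U$-modules
$$X_S(J)=\F(\R^n-J),\qquad J\subseteq S,$$
form a homotopy coherent local system on $Q_N$. Set
$$E=\hocolim_{S\in Q_N}\F(\R^n-S),$$
and let $f:E\to B$ be the $U$-linear map that fills in the punctures.

\begin{prop}\label{section}
The map $\tau f:\tau E\to\tau B$ has a $U$-linear section $\lambda$, natural in $A$.
\end{prop}

\begin{proof}
The arrows of the cube $X_S$ go from larger to smaller subsets. Let
$$L^k_S=\holim_{J\subseteq S,\ |J|<k}X_S(J).$$
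These modules form a tower from $L_S^{N+1}=\F(\R^n-S)$ to $L^1_S=B$. The fibre of $L_S^{k+1}\to L_S^k$ is the sum, over $|J|=k$, of the total fibres of the faces of $X_S$ indexed by the subsets of $J$. By Lemma \ref{cube} it is $(n-1)k$-connective. So $\F(\R^n-S)\to L^q_S$ has $\nu$-connective fibre. Put $L=\hocolim_SL_S^q$. Then $f$ factors as $E\to L\to B$, and $\tau E\to\tau L$ is an equivalence. It suffices to find a section of $L\to B$.

Consider the cube $J\mapsto B\ot V^{\ot J}$, with maps induced by $\ep$. Its value is $B$ at the terminal vertex $J=\emptyset$, and it is acyclic at all other vertices. Hence it is left Kan extended from the terminal vertex. So the identity of $B$ extends to a map from this cube to $X_S$. The space of such extensions is contractible, and therefore they form a map of local systems on $Q_N$.

If $|J|<q$, then the projection $V^{\ot S}\to V^{\ot J}$ factors through $V_q(S)$. These projections form a strictly commutative cone, compatible with bijections of $S$. We obtain maps $B\ot V_q(S)\to L_S^q$, whose composite with $L^q_S\to B$ is $1\ot\ep$. Passing to homotopy colimits gives
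$$B\xrightarrow{\ 1\ot\xi\ }B\ot\V_q(N)\longrightarrow L\longrightarrow B.$$
The composite is multiplication by $\ep(\xi)=1$. Every step is natural in $A$.
\end{proof}

\begin{prop}\label{local}
For $a\in\pi$ there are $U$-linear maps $t_a:\tau B\to\tau B$ that induce multiplication by $a^N$ on homology. Up to homotopy they commute with each other and are natural in $(A,a)$.
\end{prop}

\begin{proof}
Enlarge the punctures $S$ to disjoint round discs, with radius depending continuously on $S$. This does not change $E$ up to equivalence. Parametrize each disc by translation and scaling, and fill it with a fixed point of $A$ in the component $a$. This defines a $U$-linear map $f_a:E\to B$. Put $t_a=(\tau f_a)\lambda$.

On $H_0$ we have $f_a=a^Nf$, because the component of a configuration in $\R^n$ is the sum of the components of its labels. So $t_a(1)=a^N$. The map $t_a$ is linear over $B$, through $B\to U$. Hence it is multiplication by $a^N$ on all of $H_*(\tau B)$. Commutativity follows from Lemma \ref{commute}, and naturality from that of $\lambda$ and $f_a$.
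\end{proof}

\begin{thm}\label{operators}
For $i<(n-1)\,q(N,R)$ there are commuting operators $T_a$, $a\in\pi$, on $H_i(C(M;A);R)$, natural in $(A,a)$, such that $T_a\iota_*=\iota_*\sigma_a^N$.
\end{thm}

\begin{proof}
Since $P$ and $U$ are connective, $H_i(P\ot_UB)=H_i(P\ot_U\tau B)$ for $i<\nu$. Let $T_a$ be induced by $1\ot t_a$. The two $U$-linear maps
$$U\to\tau B\xrightarrow{t_a}\tau B\qquad\text{and}\qquad U\xrightarrow{\cdot a^N}U\to\tau B$$
both send $1$ to $a^N$, so they are homotopic. Tensoring with $P$ gives the formula.
\end{proof}

If $M$ is oriented, all the objects above are graded by the total label in $\pi$, which we call the {\em weight}. The section $\lambda$ preserves weights, so $T_a$ raises them by $Na$.

\section{The obstruction}

In this section chains have integer coefficients unless $R$ is mentioned. Fix $j\ge1$, and put $m=n-1$ and $l=mj$. We construct an $l$-cycle of configurations in a spherical shell, with labels in a discrete abelian monoid, whose linking number with $N$ enclosed points is $\pm\binom Nj$.

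For a simplicial set $X$ let $\bar\Z[X]$ be the kernel of the augmentation $\Z[X]\to\Z$. Let $S^m=\Delta^m/\de\Delta^m$ and $K=\bar\Z[S^m]$. The normalized complex of the degreewise tensor power $K^{\ot j}$ is the reduced chain complex of $(S^m)^{\wedge j}$, so it vanishes above degree $l$. Hence a generator of $\pi_l(K^{\ot j})=\Z$ has a unique representative
$$\phi\in K_l^{\ot j}\qquad\text{with}\qquad d_0\phi=\dots=d_l\phi=0.$$
By uniqueness $\s_j$ acts on $\phi$ by the $m$-th power of the sign.

Put $G=\Hom(K_l,\Z)$, and $G_i=d_i^*\Hom(K_{l-1},\Z)\subseteq G$ for $0\le i\le l$. Then $\phi$ is a linear form on $G^{\ot j}$ that vanishes on each $G_i^{\ot j}$. For $I\subseteq\{0,\dots,l\}$ let $G_I=\bigcap_{i\in I}G_i$, with $G_\emptyset=G$. Consider the relative chain complex
$$\Psi(X)=C_*\Big(\bar\Z[X]\ot G,\ \bigcup_i\bar\Z[X]\ot G_i\Big).$$
It is the total cofibre of the cube $I\mapsto C_*(\bar\Z[X]\ot G_I)$, so it is a homotopy functor of $X$. The identity of $K_l$ is an element $h\in K_l\ot G$, that is, an $l$-simplex of $K\ot G$. Its $i$-th face lies in $K\ot G_i$. So it defines a class $[h]\in H_l\Psi(S^m)$.

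\begin{lem}\label{linking}
Let $S$ range over the space of $N$-element subsets of $\R^n$. There is a map of complexes
$$\kappa:\hocolim_S\Psi(\R^n-S)\to\Z[l]$$
that takes the value $\pm\binom Nj$ on the image of $[h]$ under the inclusion of a round sphere enclosing $S$.
\end{lem}

\begin{proof}
Each $x\in S$ gives a map $\R^n-S\to S^m$, $w\mapsto(w-x)/|w-x|$. For $J\subseteq S$ with $|J|=j$ these induce maps
$$\bar\Z[\R^n-S]\ot G_I\longrightarrow\bigwedge_{x\in J}(K\ot G_I),$$
natural in $I$ and continuous in $(S,J)$. Let $\Theta_J$ be the total cofibre of the cube of reduced chains of the targets. Since $K\ot G_I$ is a $K(G_I,m)$, the complex $\Theta_J$ is $l$-connective, and
$$H_l(\Theta_J)=G^{\ot J}\Big/\sum_iG_i^{\ot J}.$$
Permutations of $J$ act here with the Koszul sign for $G$ in degree $m$. So truncation followed by $\phi$ is a map $\Theta_J\to\Z[l]$ that is invariant under permutations. Summing the composites $\Psi(\R^n-S)\to\Theta_J\to\Z[l]$ over $J$ gives a map from the local system $\Psi(\R^n-S)$ to the constant one. This defines $\kappa$.

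On an enclosing sphere each map to $S^m$ is homotopic to the identity. So each of the $\binom Nj$ summands is induced there by the diagonal of $K\ot G$. It is represented by the relative cocycle $\phi(v^j)$, where $v$ is the fundamental $m$-cocycle of $K\ot G$ with values in $G$, and $v^j$ is its cup power with values in $G^{\ot j}$. By the definition of the cup product, $v^j(h)\in\Hom(K_l^{\ot j},\Z)$ is the Alexander--Whitney map $K_l^{\ot j}\to K_m^{\ot j}=\Z$. This takes $\phi$ to $\pm1$, by the Eilenberg--Zilber theorem.
\end{proof}

\begin{lem}\label{monoid}
There are a discrete abelian monoid $\Pi$, a natural map $\theta:C_*(X\ot\Pi)\to\Psi(X)$, and a class $\gamma\in H_l(S^m\ot\Pi)$ with $\theta_*\gamma=[h]$.
\end{lem}

\begin{proof}
For a torsion free commutative ring $\mathcal O$ let $X\ot\mathcal O$ be the Loday construction $[d]\mapsto\mathcal O^{\ot X_d}$. For $\mathcal O=\Z[\Pi]$ it is $\Z[X\ot\Pi]$. If $X$ is connected and $u\in\mathcal O$, then
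\begin{equation}\label{loday}
H_*(X\ot\mathcal O[u^{-1}])=H_*(X\ot\mathcal O)[u^{-1}].
\end{equation}
Indeed the Loday construction is the tensor with $X$ in $E_\infty$-algebras over $\Z$, so both sides come from the same universal property.

Consider the monoid
$$\tilde\Pi=\{(g,k_0,\dots,k_l)\in G\times\N^{l+1}\mid g\in G_i\text{ whenever }k_i=0\}.$$
We call $k_i$ the $i$-th {\em mass}. For $\mu\ge1$, let $\Pi$ be obtained from $\tilde\Pi$ by collapsing all elements with some mass $\ge\mu$ to one absorbing element $\infty$. We will show that a large $\mu$ works.

Let $Y\subseteq X\ot\tilde\Pi$ consist of the configurations with total label $(0,\mu,\dots,\mu)$. Let $Y_i\subseteq Y$ consist of those in which a single particle carries all of the $i$-th mass. Put $\mathcal O=\Z[\Pi]/([\infty])$. This ring is graded by $\tilde\Pi$, and $C_*(Y,\bigcup Y_i)$ is the summand of $X\ot\mathcal O$ of degree $(0,\mu,\dots,\mu)$. The ring $\mathcal O$ is the localization of $\Z[\Pi]$ at the idempotent $1-[\infty]$. So by (\ref{loday}) the projection
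$$C_*(X\ot\Pi)\to C_*\big(Y,\textstyle\bigcup Y_i\big)$$
is onto in homology when $X$ is connected.

Forgetting the masses maps $Y$ to $\bar\Z[X]\ot G$. In a configuration of $Y_i$ all particles but one have $i$-th mass zero, so their $G$-labels lie in $G_i$. The remaining $G$-label lies in $G_i$ too, because the total is zero. We get a map $C_*(Y,\bigcup Y_i)\to\Psi(X)$, and $\theta$ is the composite. It remains to lift $[h]$ to $H_l(Y,\bigcup Y_i)$, for $X=S^m$ and $\mu$ large.

Let $Y_i'\subseteq Y_i$ consist of the configurations in which all of the $i$-th mass is at the base point. Put $Y_I'=\bigcap_{i\in I}Y_i'$, with $Y'_\emptyset=Y$. Let $\tilde\Pi_I\subseteq\tilde\Pi$ be the submonoid on which the masses indexed by $I$ vanish. Let $c_I\in\tilde\Pi_I$ have $g=0$ and all its remaining masses equal to $1$. Deleting the masses indexed by $I$ identifies $Y'_I$ with the part of $S^m\ot\tilde\Pi_I$ of total label $\mu c_I$. Inverting $c_I$ turns $\tilde\Pi_I$ into the group $G_I\times\Z^{I^c}$, where $I^c$ is the complement of $I$.

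Let $\mu$ increase by adding $(0,1,\dots,1)$ at the base point. By (\ref{loday}), subtracting $(0,\mu,\dots,\mu)$ at the base point gives an equivalence of cubes
$$\hocolim_\mu C_*(Y_I')\simeq C_*\big(K\ot(G_I\times\Z^{I^c})\big).$$
The projection from the right hand cube to $C_*(K\ot G_I)$ has a section. Taking total cofibres, we see that $[h]$ lifts to $H_l(Y,\bigcup Y_i')$ for some $\mu$. It therefore lifts to $H_l(Y,\bigcup Y_i)$.
\end{proof}

\begin{thm}\label{sharp}
Let $i=(n-1)\,q(N,R)$. There are a framed $n$-monoid $A$, an element $a\in\pi_0A$, and a class $z\in H_i(C(S^n-D;A);R)$ such that $\iota_*z=0$ and $\iota_*\sigma_a^Nz\ne0$. Hence no operator $T$ on $H_i(C(S^n;A);R)$ satisfies $T\iota_*=\iota_*\sigma_a^N$.
\end{thm}

\begin{proof}
Take $j=q(N,R)$ above, so that $l=i$. For an $n$-manifold $W$ let
$$\Phi(W)=\hocolim_{(S,S')}\ (W-S-S')\ot\Pi,$$
where $(S,S')$ ranges over the space of pairs of disjoint finite subsets of $W$, with a frame at each point of $S'$. This is a symmetric monoidal functor of $W$. Let $A$ be its restriction to discs. The universal property of the Kan extension gives a natural map $C(W;A)\to\Phi(W)$. The part of $A$ with $S=S'=\emptyset$ is $\Pi$. Let $a$ be the component of the configuration consisting only of one point of $S$.

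Write $S^n=\R^n\cup\{\infty\}$, with $D$ the unit disc. Define $z$ by placing $\gamma$ in the shell $2<|w|<3$, and one point of $S'$ at $\infty$. In $S^n$ the shell is contained in the disc $|w|<3$. Since $C(\R^n;\Pi)\simeq\Pi$ is discrete and $l>0$, we have $\iota_*z=0$.

The class $\iota_*\sigma_a^Nz$ has in addition $N$ points of $S$ enclosed by the shell. Its image lies in the part of $\Phi(S^n)$ with $|S|=N$ and $|S'|=1$. The group $O(n+1)$ acts simply transitively on the orthonormal frames of $S^n$. Hence this part is equivalent to
$$O(n+1)\times\hocolim_{S\subset\R^n,\ |S|=N}(\R^n-S)\ot\Pi.$$
Project to the second factor, and apply $\theta$ and then $\kappa$. By Lemmas \ref{linking} and \ref{monoid} our class goes to $\pm\binom Nj$, which is nonzero in $R$.
\end{proof}

\section{Approximation theorems}

For $1\le k\le n$ let $\Lambda_k=\F(S^{k-1}\times\R^{n-k}\times\R)$, an algebra by stacking in the last coordinate. By excision, attaching a handle of index $k$ applies the functor $B\ot_{\Lambda_k}-$ to $\F$. For $k\ge2$, cutting $S^{k-1}$ into hemispheres gives
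\begin{equation}\label{hemi}
\Lambda_k\simeq B\ot_{\Lambda_{k-1}}B.
\end{equation}
A small disc over the second hemisphere gives an algebra map $B\to\Lambda_k$, and (\ref{hemi}) is an equivalence of right $B$-modules. We fix a finite handle decomposition of $M$ with a single $0$-handle, containing $D$ as a smaller concentric disc.

The next lemma says that it is enough to group complete the labels in one disc. It is closely related to Miller's theorem \cite{Miller}.

\begin{lem}\label{onedisc}
The natural map $P\ot_UB^+\to P^+\ot_{U^+}B^+\simeq\F^+(M)$ is an equivalence.
\end{lem}

\begin{proof}
We claim that for each left $\Lambda_k^+$-module $Z$ the map
\begin{equation}\label{handle}
B\ot_{\Lambda_k}Z\to B^+\ot_{\Lambda_k^+}Z
\end{equation}
is an equivalence. It suffices to take $Z=\Lambda_k^+$. For $k=1$ the map is then $B^+\ot_BB^+\to B^+$. This is an equivalence by the K\"unneth spectral sequence, since $H_*(B^+)$ is a localization of the graded commutative ring $H_*(B)$. For $k\ge2$, formula (\ref{hemi}) and the claim for $k-1$ give
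$$\Lambda_k\ot_BB^+\simeq B\ot_{\Lambda_{k-1}}B^+\simeq B^+\ot_{\Lambda_{k-1}^+}B^+\simeq\Lambda_k^+.$$
The composite is the natural map, which is left $\Lambda_k$-linear. Hence $B\ot_{\Lambda_k}\Lambda_k^+\simeq B\ot_BB^+\simeq B^+$, as claimed.

Let $W$ run through the interiors of the stages of the handle decomposition. The map $\F(W-D)\ot_UB^+\to\F^+(W)$ is an equivalence for the $0$-handle. By (\ref{handle}) it remains one after each handle is attached.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed connected $n$-manifold, $n\ge2$, and let $A$ be any framed $n$-monoid. For $i<(n-1)\,q(N,R)$ the scanning map induces an isomorphism
$$H_i(C(M;A);R)\,[\,T_a^{-1}\mid a\in\pi_0A\,]\;\cong\;H_i(\Gamma(M;B_nA);R).$$
\end{thm}

\begin{proof}
Let $\nu$ and $\tau$ be as in Section 3. By Lemma \ref{onedisc}, in degrees less than $\nu$ the map $s_*$ is induced by
$$P\ot_U\tau B\to P\ot_U\tau B^+.$$
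Apply Proposition \ref{local} to $A\to A^+$. It makes the induced map on homology a map of modules over the polynomial ring $R[T_a\mid a\in\pi]$. On $\tau B^+$ each $t_a$ is an equivalence, so each $T_a$ is invertible on the target.

The Postnikov filtration of $\tau B$ is finite, and gives a spectral sequence
$$E^2_{u,w}=H_u(P\ot_UH_w(B))\ \Longrightarrow\ H_{u+w}(P\ot_U\tau B),\qquad0\le w<\nu.$$
It maps to the corresponding spectral sequence for $\tau B^+$. Both are natural for homotopy classes of $U$-linear maps, so they are spectral sequences of modules over the polynomial ring.

By Proposition \ref{local}, $T_a$ acts on $E^2$ through multiplication by $a^N$ on the $R[\pi]$-module $H_w(B)$. The functor $H_u(P\ot_U-)$ on $R[\pi]$-modules commutes with filtered colimits. Inverting all the $T_a$ therefore turns $E^2_{u,w}$ into
$$H_u\big(P\ot_UH_w(B)[\pi^{-1}]\big)=H_u\big(P\ot_UH_w(B^+)\big).$$
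Localization is exact, so the comparison theorem for spectral sequences finishes the proof.
\end{proof}

In particular, for coefficients in $\Z/p$ it suffices to add $p^r$ particles at a time in all degrees less than $(n-1)p^r$. The operators also give information when $\pi_0A$ is a group.

\begin{cor}\label{period}
Let $M$ be oriented, and let $X$ be an $(n-1)$-connected space. For $b\in\pi_nX$ let $\Map_b(M,X)$ be the space of maps of degree $b$. For all $a,b\in\pi_nX$ and $i<(n-1)\,q(N,R)$ there is an isomorphism
$$H_i(\Map_b(M,X);R)\cong H_i(\Map_{b+Na}(M,X);R).$$
\end{cor}

\begin{proof}
Let $A=\Omega^nX$ assign to a disc its compactly supported maps to $X$. Then $C(M;A)\simeq\Map(M,X)$ by nonabelian Poincar\'e duality, and the weight is the degree. The operator $T_a$ is invertible and raises the weight by $Na$.
\end{proof}

For example, let $M$ be an oriented $4$-manifold, and $X$ the classifying space of a simply connected simple compact Lie group. In degrees less than $3p^r$, the mod $p$ homology of the classifying space of the gauge group depends only on the instanton number modulo $p^r$. We do not claim that the period in the corollary is minimal. For special monoids smaller periods are known \cite{KM2,KS}.

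\begin{prop}\label{zero}
Let $R$ have characteristic zero, and let $A$ be the framed $2$-monoid of finite subsets of the plane. Then $H_1(\Gamma(S^2;B_2A);R)$ is not a localization of $H_1(C(S^2;A);R)$ at any family of commuting operators.
\end{prop}

\begin{proof}
The first integral homology group of the space of $k$-element subsets of $S^2$ is zero for $k\le1$, and is $\Z/(2k-2)$ for $k\ge2$ \cite{FV}. So $H_1(C(S^2;A);R)$ and all its localizations are torsion groups. The section space is that of the fibrewise one-point compactification of the tangent bundle \cite{McDuff}. This is the sphere bundle of the trivial bundle $TS^2\oplus\R$, so $\Gamma(S^2;B_2A)\simeq\Map(S^2,S^2)$. The component of the constant maps has fundamental group $\pi_3S^2=\Z$. Its first homology with coefficients in $R$ is $R$, which is not a torsion group.
\end{proof}

Under a finiteness hypothesis there is still an integral statement. We denote the components of weight $b$ by $C_b(M;A)$ and $\Gamma_b(M;B_nA)$. For $M$ parallelized and $\pi=\N^d$ the following result is contained in \cite{KM1}.

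\begin{thm}\label{integral}
Let $M$ be oriented. Suppose that $\pi$ is finitely generated and cancellative, and that each $H_i(A;\Z)$ is a finitely generated $\Z[\pi]$-module. Then for each $i$ there is $c\in\pi$ such that
$$s_*:H_i(C_b(M;A);\Z)\to H_i(\Gamma_b(M;B_nA);\Z)$$
is an isomorphism for all $b\in c+\pi$.
\end{thm}

\begin{proof}
Take $R=\Z$, and grade by the group completion of $\pi$. Any finite intersection of translates of $\pi$ in this group contains a translate $c+\pi$ with $c\in\pi$. Call a connective graded complex {\em small} if each of its homology groups vanishes in all weights of some translate.

The ring $\Z[\pi]$ is noetherian, so $H_i(B)$ has a finite graded presentation. For a free module on a generator of weight $b$, the map to its localization is bijective in the weights $b+\pi$. Hence $H_i(B)\to H_i(B^+)$ is bijective on a translate, and the cofibre $Z$ of $B\to B^+$ is small.

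Say that a module has {\em finite type} if it has a cell structure with finitely many homogeneous cells in each dimension $\ge0$ and no others. Suppose that a connective algebra has noetherian $H_0$, and that its homology groups are finitely generated over $H_0$. Then every connective module with finitely generated homology groups has finite type, as one sees by attaching cells degree by degree. This applies to the algebras $B$ and $\Lambda_1\simeq B^{op}\ot B$. If $B$ has finite type as a right $\Lambda_{k-1}$-module, then by (\ref{hemi}) the groups $H_i(\Lambda_k)$ are finitely generated right $\Z[\pi]$-modules. So the same remark applies to $\Lambda_k$. By induction $B$ has finite type over every $\Lambda_k$.

It follows that each functor $B\ot_{\Lambda_k}-$ preserves smallness. By induction on the handles, $P\ot_UZ$ is small. By Lemma \ref{onedisc} this complex is the cofibre of the scanning map on chains.
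\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis, Factorization homology of topological manifolds, J. Topol. 8 (2015).

\bibitem{BZ} P. Blagojevi\'c and G. Ziegler, Convex equipartitions via equivariant obstruction theory, Israel J. Math. 200 (2014); arXiv:1202.5504.

\bibitem{CP} F. Cantero and M. Palmer, On homological stability for configuration spaces on closed background manifolds, Doc. Math. 20 (2015).

\bibitem{FV} E. Fadell and J. Van Buskirk, The braid groups of $E^2$ and $S^2$, Duke Math. J. 29 (1962).

\bibitem{Fuks} D. B. Fuks, Cohomology of the braid group mod 2, Funct. Anal. Appl. 4 (1970).

\bibitem{Gues} N. Gu\`es, Periodicity in the homology of moduli spaces of disconnected submanifolds, arXiv:2512.11637.

\bibitem{Himes} Z. Himes, Secondary homological stability for unordered configuration spaces, arXiv:2103.00672.

\bibitem{KS} S. Kallel and P. Salvatore, Rational maps and string topology, Geom. Topol. 10 (2006).

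\bibitem{KM1} A. Kupers and J. Miller, $E_n$-cell attachments and a local-to-global principle for homological stability, Math. Ann. 370 (2018); arXiv:1405.7087.

\bibitem{KM2} A. Kupers and J. Miller, Sharper periodicity and stabilization maps for configuration spaces of closed manifolds, Proc. Amer. Math. Soc. 144 (2016); arXiv:1509.06410.

\bibitem{Lurie} J. Lurie, Higher Algebra, 2017.

\bibitem{McDuff} D. McDuff, Configuration spaces of positive and negative particles, Topology 14 (1975).

\bibitem{MS} D. McDuff and G. Segal, Homology fibrations and the ``group-completion'' theorem, Invent. Math. 31 (1976).

\bibitem{Miller} J. Miller, Nonabelian Poincar\'e duality after stabilizing, Trans. Amer. Math. Soc. 367 (2015); arXiv:1209.2773.

\bibitem{Nagpal} R. Nagpal, FI-modules and the cohomology of modular representations of symmetric groups, thesis, University of Wisconsin, 2015.

\bibitem{RW} O. Randal-Williams, Homological stability for unordered configuration spaces, Q. J. Math. 64 (2013).

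\bibitem{Salvatore} P. Salvatore, Configuration spaces with summable labels, arXiv:math/9907073. Theorem numbers refer to the version of July 1999.

\bibitem{Vassiliev} V. A. Vassiliev, Braid group cohomologies and algorithm complexity, Funct. Anal. Appl. 22 (1988).

\bibitem{Weiss} M. Weiss, Embeddings from the point of view of immersion theory I, Geom. Topol. 3 (1999).

\end{thebibliography}

\end{document}
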